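\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\SL}{\mathfrak S^{L}}
\newcommand{\Gen}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parametric representation of Runge maps]{Parametric representation of Runge maps and the reachable set of the Loewner equation in $\C^n$}
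\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one variable, the Loewner\,--\,Kufarev equation generates all univalent functions in the unit disk. We prove the counterpart of this theorem for the unit ball $B$ of any norm on~$\C^n$, $n\ge2$: a normalized univalent map of $B$ is the limit of a linearly renormalized Loewner flow if and only if its image is a Runge domain. In the Euclidean ball, one explicit quadratic equation with a smooth driving function on the sphere produces all such maps. We also study the set of self-maps of $B$ reachable in finite time. We determine the closure, among univalent maps, and the $C^1$-interior of the cone over this set. In particular, every holomorphic embedding of $\overline B$ that fixes the origin and has polynomially convex image becomes reachable after multiplication by a small constant. The constant cannot be dropped: we find new necessary conditions for reachability, which fail even for some automorphisms of $\C^n$ taking the closed Euclidean ball into the open one.
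\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The parametric method rests on the following two facts, which go back to Loewner, Kufarev and Pommerenke, see \cite[Chapter~6]{Pommerenke}.

\begin{result}\label{TH_A}
Let $(\varphi_t)_{t\ge0}$ be the flow of the equation $dw/dt=-w\,p(w,t)$ in the unit disk~$\D$, where $p$ is holomorphic in $w$, measurable in $t$, $\Re p>0$ and $p(0,t)=1$. As $p$ varies,
\begin{itemize}
\item[(a)] the limits $\lim_{t\to+\infty}\varphi_t/\varphi_t'(0)$ run over all univalent $f:\D\to\C$ with $f(0)=0$, $f'(0)=1$;
\item[(b)] the maps $\varphi_T$, $T\ge0$, run over all univalent $\phi:\D\to\D$ with $\phi(0)=0$, $\phi'(0)>0$.
\end{itemize}
\end{result}

The equation was carried over to $\C^n$ by Pfaltzgraff~\cite{Pfaltzgraff}. The proof of Theorem~\ref{TH_A} cannot be carried over, because it depends on the Riemann Mapping Theorem. This paper is concerned with what the equation does generate when $n\ge2$.

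In several variables, statement~(a) has been turned into a definition. One requires the linear part of the vector field to be $-I$ and obtains the class $S^0$, see~\cite{GHK}. This class is compact, and therefore small: for instance, it contains the shear $(z_1+az_2^2,z_2)$ of the Euclidean ball only if $|a|\le3\sqrt3/2$, see~\cite{Bracci}. Classes attached to other prescribed linear parts are studied, e.g., in \cite{GHKK,HIK,HIKS}. All these maps have Runge image. Composing elements of $S^0$ with automorphisms of~$\C^n$, one gets a dense subset of the normalized maps with Runge image \cite{Schleissinger,ABW2}. However, Bracci and Gumenyuk~\cite{BG} showed that even then some of these maps are missed. See also~\cite{FW} for a univalent map which embeds in no Loewner chain.

Less is known about~(b). Let $\mathfrak S$ be the semigroup of all univalent self-maps of the ball fixing the origin, and let $\SL\subset\mathfrak S$ be the set reachable by the Loewner equation. Arosio, Bracci and Wold \cite[Section~4]{ABW1} proved that elements of $\SL$ have Runge image. Gumenyuk~\cite{Gumenyuk}, who extended~(b) to self-maps of $\D$ with prescribed boundary regular fixed points, singles out the description of $\SL$ as a hard open problem and observes that no other necessary condition seems to be known.

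We prove that (a) holds in every dimension, the Runge property being the only restriction. We prove that (b) holds up to a homothety for $C^1$-embeddings with polynomially convex image, and that it fails without the homothety. The idea behind the positive results is to use the linear part of the vector field as a control, instead of prescribing it. A flow which contracts one complex direction much more slowly than the others can carry an arbitrarily large overshear, and the contraction is invisible after the linear renormalization. This makes it possible to run the approximation scheme of Anders\'en and Lempert~\cite{AL} inside the semigroup~$\mathfrak S$, where it takes the place of the Riemann Mapping Theorem.

\section{Main results}
Throughout the paper $n\ge2$, and $B$ is the open unit ball of an arbitrary norm $\|\cdot\|$ on~$\C^n$. Thus $B$ may be the Euclidean ball $\B^n$ or the polydisk. A univalent map $f:B\to\C^n$ is called a \textsl{Runge map} if polynomials are dense in $\Hol(f(B),\C)$. It is \textsl{normalized} if $f(0)=0$ and $f'(0)=I$. For a Herglotz vector field $G$ in $B$ vanishing at the origin, see Definition~\ref{DF_HVF}, we write $\varphi_{s,t}(z):=w(t)$ for the solution of the Loewner equation
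\begin{equation}\label{EQ_ODE}
\frac{dw}{dt}=G(w,t),\quad t\ge s;\qquad w(s)=z\in B.
\end{equation}
The \textsl{reachable set} $\SL$ consists of the maps $\varphi_{0,T}$ for all such $G$ and all $T\ge0$.

\begin{theorem}\label{TH_param}
A map $f:B\to\C^n$ is a normalized Runge map if and only if there is a Herglotz vector field $G$ such that
\begin{equation}\label{EQ_param}
f=\lim_{t\to+\infty}\varphi_{0,t}'(0)^{-1}\varphi_{0,t}\qquad\text{locally uniformly in }B.
\end{equation}
One can choose $G$ to be a polynomial of degree at most two in~$w$. If $B=\B^n$, one can choose \eqref{EQ_ODE} to be the equation
\begin{equation}\label{EQ_driven}
\frac{dw}{dt}=-\big(1-\la w,\kappa(t)\ra\big)\big(w-\la w,\kappa(t)\ra\,\kappa(t)\big)
\end{equation}
with a $C^\infty$ driving function $\kappa:[0,+\infty)\to\de\B^n$.
\end{theorem}

Nothing is assumed here about the boundary behaviour of~$f$. In particular, the theorem covers the example in~\cite{BG}.

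Now we turn to finite time. Let
$$
\mathcal C:=\{f\in\Hol(B,\C^n): cf\in\SL\text{ for some }c>0\}
$$
be the cone over the reachable set. Denote by $A^1$ the Banach space of all $f\in\Hol(B,\C^n)$ such that $f(0)=0$ and $f'$ extends continuously to~$\overline B$, with the norm $\sup_B\|f'\|$. We call $f\in A^1$ an \textsl{embedding} if $\|f(z)-f(w)\|\ge m\|z-w\|$ on $\overline B$ for some $m>0$. Equivalently, $f$ is injective and $f'$ is invertible on~$\overline B$.

\begin{theorem}\label{TH_cone}\
\begin{itemize}
\item[(a)] A map $f\in A^1$ is an interior point of $\mathcal C\cap A^1$ if and only if $f$ is an embedding and $f(\overline B)$ is polynomially convex. In this case $cf$ is an interior point of $\SL\cap A^1$ for all sufficiently small $c>0$.
\item[(b)] A univalent map $f:B\to\C^n$ with $f(0)=0$ is a locally uniform limit of elements of $\mathcal C$ if and only if it is a Runge map. In this case $z\mapsto f(rz)$ belongs to $\mathcal C$ for every $r\in(0,1)$.
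\end{itemize}
\end{theorem}

The closest earlier result is \cite[Theorem~1.2]{ABW2}. It says that a Runge map of $\B^n$ onto a smooth strongly pseudoconvex domain with polynomially convex closure starts a Loewner chain exhausting~$\C^n$. For reachability, the chain has to arrive in finite time exactly at a dilate of~$B$, and this is what Theorem~\ref{TH_cone} provides.

The remaining results show that one cannot replace $\mathcal C$ by~$\SL$. They give necessary conditions for reachability which do not follow from the Runge property.

\begin{theorem}\label{TH_distortion}
For every $r\in(0,1)$ there are $C,\gamma>0$ such that
\begin{equation}\label{EQ_distortion}
\big|\det\big(\phi'(a_1)v_1,\dots,\phi'(a_n)v_n\big)\big|\le C\left(\frac{\max_j\|\phi(a_j)\|}{\max_j\|a_j\|}\right)^{\gamma}
\end{equation}
for all $\phi\in\SL$, all $v_1,\dots,v_n\in\overline B$, and all $a_1,\dots,a_n$ with $0<\max_j\|a_j\|\le r$.
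\end{theorem}

\begin{corollary}\label{CR_aut}
Let $n\ge3$. For every $R>1$ there is an automorphism $g$ of $\C^n$ such that $g(0)=0$ and $g(R\overline B)\subset R^{-1}B$, but $g|_B$ is not in the closure of~$\SL$.
\end{corollary}

\begin{theorem}\label{TH_cubic}
Let $B=\B^2$, $0<a<b$ and $a^2+b^2=1$. There is $\delta>0$ such that every $\phi=(\phi_1,\phi_2)\in\SL$ satisfies
$$
a\,\Big|\frac{\de\phi_1}{\de z_1}(0)\Big|+\frac b6\,\Big|\frac{\de^3\phi_2}{\de z_1^3}(0)\Big|\le1-\delta.
$$
Consequently, for $0<\eps<\delta$ the polynomial automorphism $(1-\eps)(az_1,\,bz_1^3+\eps z_2)$ maps $\overline{\B^2}$ into $\B^2$ and is not in the closure of~$\SL$.
\end{theorem}

\begin{remark}
Theorem~\ref{TH_param} is a complete counterpart of Theorem~\ref{TH_A}(a). The description of $\SL$ is not complete in the same sense. We do not compute how small $c$ must be for a given~$f$, and we do not decide which Runge maps outside the interior of $\mathcal C\cap A^1$ belong to~$\mathcal C$.
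\end{remark}

Section~\ref{S_prelim} collects definitions and standard facts. Sections~\ref{S_words} and~\ref{S_lemmas} contain the auxiliary statements, and the results above are proved in Section~\ref{S_proofs}.

\section{Preliminaries}\label{S_prelim}
We write $B_r:=\{z:\|z\|\le r\}$. By $\la\cdot,\cdot\ra$ and $e_1,\dots,e_n$ we denote the standard Hermitian product and the standard basis of~$\C^n$. Unless stated otherwise, convergence of holomorphic maps is locally uniform.

\subsection{Herglotz vector fields}
For $z\neq0$ let $T(z)$ be the set of complex linear functionals $\ell$ with $\|\ell\|=1$ and $\ell(z)=\|z\|$. Let $\Gen$ be the convex cone of all $G\in\Hol(B,\C^n)$ such that $G(0)=0$ and
$$
\Re\ell(G(z))\le0\qquad\text{for all }z\in B\setminus\{0\},\ \ell\in T(z).
$$
For $B=\B^n$ the inequality reads $\Re\la G(z),z\ra\le0$. The elements of $\Gen$ are exactly the infinitesimal generators of the one-parameter semigroups in~$\mathfrak S$, as one sees from the Schwarz Lemma and from~\eqref{EQ_norm} below.

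\begin{definition}\label{DF_HVF}
By a \textsl{Herglotz vector field} we mean a map $G:B\times[0,+\infty)\to\C^n$, measurable in~$t$, such that $G(\cdot,t)\in\Gen$ for a.e.~$t$ and $t\mapsto\sup_{B_r}\|G(\cdot,t)\|$ is locally integrable for each $r<1$. Fields given on a finite time interval are extended by zero.
\end{definition}

Let $w\neq0$ solve~\eqref{EQ_ODE} and let $\ell\in T(w(t))$. The function $s\mapsto\|w(s)\|-\Re\ell(w(s))$ has a minimum at $s=t$. Hence for a.e.~$t$,
\begin{equation}\label{EQ_norm}
\frac{d}{dt}\|w(t)\|=\Re\ell\big(G(w(t),t)\big)\le0.
\end{equation}
Therefore solutions exist for all $t\ge s$, the maps $\varphi_{s,t}$ belong to~$\mathfrak S$, and $\varphi_{s,t}(B_r)\subset B_r$. Shifting and concatenating Herglotz vector fields, we see that $\varphi_{s,t}\in\SL$ and that $\SL$ is a semigroup.

\begin{remark}\label{RM_linear}
Every $A\in\GL_n(\C)$ can be written as $e^X$, and the linear field $X-\|X\|I$ belongs to~$\Gen$. So a positive multiple of $A$ is the time-one map of a linear field in~$\Gen$. Clearly, $cI\in\SL$ for $0<c\le1$.
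\end{remark}

\subsection{Runge maps}
We use the following standard facts. For (R2) and (R3) see \cite[Section~2.7]{Hormander}.
\begin{itemize}
\item[(R1)] If univalent maps $f_k:B\to\C^n$ converge to $f$ and $\det f'(0)\ne0$, then $f$ is univalent, each compact subset of $f(B)$ lies in $f_k(B)$ for large~$k$, and $f_k^{-1}\to f^{-1}$ in~$f(B)$.
\item[(R2)] If $f$ is a Runge map, then the polynomial hull of a compact set $K\subset f(B)$ equals its holomorphic hull in the pseudoconvex domain~$f(B)$.
\item[(R3)] (Oka\,--\,Weil) A function holomorphic near a polynomially convex compact set $K$ is a uniform limit of polynomials on a neighbourhood of~$K$.
\end{itemize}
Polynomials are dense in $\Hol(B,\C)$. Hence a univalent map $f$ is a Runge map if and only if for each $r<1$,
\begin{equation}\label{EQ_Runge}
\text{$\id$ is a uniform limit on $B_r$ of maps $P\circ f$ with $P$ polynomial.}
\end{equation}
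It follows that, together with~$f$, the maps $z\mapsto f(sz)$, $0<s<1$, and $u\circ f$, where $u$ is an automorphism of~$\C^n$, are Runge maps. The next lemma is known, see \cite{ABW1,ABW2}. We include a short proof valid for every norm.

\begin{lemma}\label{LM_Runge}
A univalent limit of Runge maps is a Runge map. Every element of $\SL$ is a Runge map.
\end{lemma}
\begin{proof}
Let $f_k\to f$. By (R1), $f_k^{-1}\circ f\to\id$ on~$B_r$. Approximating $f_k^{-1}$ by polynomials on $f(B_r)\subset f_k(B)$, we get~\eqref{EQ_Runge}.

For the second statement fix $r<\rho<1$. Split $[0,T]$ into intervals $[s,t]$ over which the integral of $\sup_{B_\rho}\|G\|$ is less than $(\rho-r)/2$. Solving \eqref{EQ_ODE} backwards, we obtain a holomorphic map of $\frac12(r+\rho)B$ which is a left inverse of $\varphi_{s,t}$ on~$B_r$. It is a uniform limit of polynomials on $B_r\supset\varphi_{s,t}(B_r)$. So each $\varphi_{s,t}$ satisfies~\eqref{EQ_Runge}, and this property is inherited by compositions of self-maps of~$B_r$.
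\end{proof}

\section{Approximation by quadratic flows}\label{S_words}
This section is a version of the Anders\'en\,--\,Lempert method~\cite{AL}, in the form for isotopies due to Forstneri\v c and Rosay~\cite{FR}. We give the proofs, since we need a particular family of flows and control of all intermediate compositions.

For $\kappa\in\de\B^n$ put $P_\kappa z:=\la z,\kappa\ra\kappa$. The vector field $Q_\kappa(z):=\la z,\kappa\ra(z-P_\kappa z)$ is complete in~$\C^n$. Its flow consists of the normalized automorphisms
$$
E_\kappa^s(z):=P_\kappa z+e^{s\la z,\kappa\ra}(z-P_\kappa z),\qquad s\in\mathbb R.
$$

\begin{definition}
A \textsl{word} is a non-empty finite sequence $(\kappa_j,s_j)_{j=1}^m$ with $\kappa_j\in\de\B^n$ and $s_j\ge0$. Its \textsl{length} is $\sum s_j$, its \textsl{value} is $E_{\kappa_m}^{s_m}\circ\dots\circ E_{\kappa_1}^{s_1}$, and its \textsl{partial products} are the maps
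$$
E_{\kappa_j}^{\sigma}\circ E_{\kappa_{j-1}}^{s_{j-1}}\circ\dots\circ E_{\kappa_1}^{s_1},\qquad 1\le j\le m,\quad 0\le\sigma\le s_j.
$$
\end{definition}

Since $E_\kappa^{-s}=E_{-\kappa}^s$, the inverse of the value of a word is the value of a word of the same length. The fields $Q_\kappa$ are locally bounded uniformly in~$\kappa$. Hence all partial products tend to $\id$ when the length tends to zero.

\begin{lemma}\label{LM_Lie}
Let $X$ be a polynomial vector field with $X(0)=0$ and $X'(0)=0$. There are words $W_s$, $s>0$, such that as $s\to0^+$, the length of $W_s$ tends to zero and its value is $\id+sX+o(s)$ locally uniformly in~$\C^n$.
\end{lemma}
\begin{proof}
Let $\mathfrak g$ be the set of polynomial fields for which such words exist. Reparametrizing, concatenating and inverting words shows that $\mathfrak g$ is a real vector space. Let $u_s=\id+p_s$ and $v_s=\id+q_s$ be the values corresponding to $X,Y\in\mathfrak g$. By the Cauchy estimates, $p_s/s\to X$ and $q_s/s\to Y$ together with derivatives. Therefore
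\begin{align*}
u_s\circ v_s-v_s\circ u_s&=\big(p_s\circ(\id+q_s)-p_s\big)-\big(q_s\circ(\id+p_s)-q_s\big)\\
&=s^2(X'Y-Y'X)+o(s^2).
\end{align*}
Hence $u_s\circ v_s\circ(v_s\circ u_s)^{-1}=\id+s^2(X'Y-Y'X)+o(s^2)$, and $\mathfrak g$ is a real Lie algebra. It contains each $Q_\kappa$, and $iQ_\kappa=Q_{-i\kappa}$. So $\mathfrak g$ contains the complex Lie algebra $\mathfrak h$ generated by the~$Q_\kappa$. It remains to show that for each $d\ge2$, the space $V_d$ of homogeneous fields of degree $d$ lies in~$\mathfrak h$.

The functions $\overline{\kappa_j\kappa_k}\,\kappa_l$, $j\le k$, of the coordinates of $\kappa$ are linearly independent on~$\de\B^n$. Hence the fields $R_\kappa(z):=\la z,\kappa\ra^2\kappa$ span~$V_2$. We have $Q_\kappa=SR_\kappa$, where $S:V_2\to V_2$ is given by $(SR)(z):=\frac12(\Div R(z))z-R(z)$. Since $\Div SR=\frac{n-1}2\Div R$ and $n\ge2$, the equality $SR=0$ gives $\Div R=0$ and then $R=0$. So $S$ is invertible, and $V_2\subset\mathfrak h$.

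That $V_2$ generates all the other $V_d$ is classical. Here is a verification. Suppose that $V_d\subset\mathfrak h$ for some $d\ge2$, and consider $z^\alpha\de_j$ with $|\alpha|=d+1$. First let $z^\alpha=z_kz^\beta$ for some $k\ne j$. If $\alpha_j\neq1$, use the identity
$$
[z_kz_j\de_j,\,z^\beta\de_j]=(\alpha_j-1)z^\alpha\de_j.
$$
If $\alpha_j=1$, then $\beta_l\ge1$ for some $l\ne j$, and $[z_kz_l\de_l,\,z^\beta\de_j]=\beta_lz^\alpha\de_j$. The only remaining monomial is $z_j^{d+1}\de_j$. For $k\neq j$ we have
$$
z_j^{d+1}\de_j=[z_j^2\de_k,\,z_j^{d-1}z_k\de_j]+2z_j^dz_k\de_k,
$$
and the last term has already been treated.
\end{proof}

\begin{lemma}\label{LM_track}
Let $f_s$, $0\le s\le1$, be normalized Runge maps such that $(s,z)\mapsto f_s(z)$ is of class~$C^1$. Let $r<1$ and $\eps>0$. Then there is a word with the following properties:
\begin{itemize}
\item[(i)] its value $u$ satisfies $\|u\circ f_0-f_1\|<\eps$ on $B_r$;
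\item[(ii)] for each of its partial products $p$ there is $s$ with $\|p\circ f_0-f_s\|<\eps$ on~$B_r$.
\end{itemize}
\end{lemma}
\begin{proof}
The field $X_s:=(\de f_s/\de s)\circ f_s^{-1}$ is holomorphic in $f_s(B)$ and vanishes to second order at the origin. It is jointly continuous on the set $\{(s,w):w\in f_s(B)\}$, which is open in $[0,1]\times\C^n$. Fix $\rho\in(r,1)$. By compactness, there are $\delta,M>0$ such that for all $s$ and all $z\in B_r$, the closed ball of radius $\delta$ about $f_s(z)$ lies in $f_s(B_\rho)$ and $X_s$ is $M$-Lipschitz on this ball. Choose $\eta>0$ with $2\eta e^M<\min\{\delta,\eps/2\}$.

Since $f_s$ is a Runge map, $X_s$ is a limit of polynomial fields in~$f_s(B)$. Subtracting their $1$-jets, we may assume that they vanish to second order at~$0$. By continuity and compactness, there is a \textit{finite} set of such fields which contains, for each~$s$, a field $Y_s$ with $\|Y_s-X_s\|<\eta$ on~$f_s(B_\rho)$.

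For $j=0,\dots,N-1$ take the word $W_{1/N}$ associated with $Y_{j/N}$ by Lemma~\ref{LM_Lie}, and let $u_j$ be its value. For $z\in B_r$ put
$$
w_0:=f_0(z),\qquad w_{j+1}:=u_j(w_j),\qquad d_j:=\|w_j-f_{j/N}(z)\|.
$$
As long as $d_j\le\delta$, we have
\begin{align*}
w_{j+1}&=w_j+N^{-1}Y_{j/N}(w_j)+o(1/N),\\
f_{(j+1)/N}(z)&=f_{j/N}(z)+N^{-1}X_{j/N}\big(f_{j/N}(z)\big)+o(1/N)
\end{align*}
uniformly in $j$ and~$z$. For large $N$ this gives $d_{j+1}\le(1+M/N)d_j+2\eta/N$. By induction, $d_j\le 2\eta(j/N)(1+M/N)^j\le2\eta e^M$ for all $j\le N$. Thus the concatenation of our $N$ words satisfies~(i). It satisfies (ii) for large $N$ as well, because the maximal length of these $N$ words tends to zero.
\end{proof}

\begin{remark}\label{RM_AL}
For a normalized Runge map $h$ put $h^{[s]}(z):=h(sz)/s$ for $0<s\le1$, and $h^{[0]}:=\id$. This family satisfies the hypothesis of Lemma~\ref{LM_track}. Hence $h$ is a limit of values of words, cf. \cite[Theorem~2.1]{AL}. Note also that by the Schwarz Lemma,
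\begin{equation}\label{EQ_Schwarz}
\sup\nolimits_{B_r}\|h^{[s]}-\id\|\le\sup\nolimits_{B_r}\|h-\id\|.
\end{equation}
\end{remark}

\section{Lemmas}\label{S_lemmas}
The first lemma is the key step. It says that a renormalized Loewner flow can follow any word, whatever linear part $L$ it has accumulated before. Put
$$
G_\kappa(w):=-(1-\la w,\kappa\ra)(w-P_\kappa w),\qquad D_\kappa^t:=P_\kappa+e^{-t}(I-P_\kappa).
$$

\begin{lemma}\label{LM_key}
Let $W$ be a word with value~$u$, let $L\in\GL_n(\C)$, let $K\subset\C^n$ be compact, and let $\eps>0$. There are $T\ge1$ and a Herglotz vector field $G$ on $[0,T]$ with the following properties.
\begin{itemize}
\item[(i)] The map $t\mapsto G(\cdot,t)$ is piecewise constant, and its values are complete polynomial fields in $\C^n$ of degree at most two. If $B=\B^n$, they are of the form~$G_\kappa$.
\item[(ii)] Write $\varphi_{0,t}\circ L=L_t\circ N_t$, where $L_t$ is linear and $N_t$ is a normalized automorphism of~$\C^n$. Then $N_T=u$, and each $N_t$ differs on $K$ by less than $\eps$ from a partial product of~$W$.
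\end{itemize}
\end{lemma}
\begin{proof}
We can treat the letters of $W$ one after another, replacing $L$ by $L_T$ and $K$ by $N_T(K)$ each time. So assume that $W$ has a single letter $(\kappa,s)$.

\smallskip
\noindent\textit{An arbitrary norm.} Fix $v$ with $\|v\|=1$ and $\lambda\in T(v)$. For $\delta>0$ consider
$$
G^\delta(w):=-\big(1-\delta\lambda(w)\big)\big(w-\lambda(w)v\big)-\tfrac12\delta^2w.
$$
This field belongs to~$\Gen$. Indeed, let $w\in B\setminus\{0\}$, $\ell\in T(w)$, and $\xi:=\lambda(w)\ell(v)/\|w\|$. Then $|\xi|\le1$, so that $\Re(1-\xi)\ge\frac12|1-\xi|^2$. Hence
$$
-\frac{\Re\ell(G^\delta(w))}{\|w\|}=\Re\big[(1-\delta\lambda(w))(1-\xi)\big]+\frac{\delta^2}2\ge\frac{|1-\xi|^2}2-\delta|1-\xi|+\frac{\delta^2}2\ge0.
$$

Choose $A\in\GL_n(\C)$ with $A\kappa=v$ and $A(\kappa^\perp)=\ker\lambda$, so that $\lambda(Az)=\la z,\kappa\ra$. By Remark~\ref{RM_linear}, a linear field in $\Gen$ takes $L$ in time one to $bA$ for some $b>0$. During this time $N_t=\id$. Next choose $\delta$ with $\delta s<2b$ and follow~$G^\delta$. Along its trajectories, $x:=\lambda(w)$ and $y:=w-\lambda(w)v$ satisfy
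$$
\dot x=-\tfrac12\delta^2x,\qquad \dot y=\big(\delta x-1-\tfrac12\delta^2\big)y.
$$
Thus $G^\delta$ is complete, and in time $t$ it takes the point $bAz$ to
$$
be^{-\delta^2t/2}AD_\kappa^t\,E_\kappa^{\sigma(t)}(z),\qquad\text{where }\ \sigma(t):=\frac{2b}{\delta}\big(1-e^{-\delta^2t/2}\big).
$$
The function $\sigma$ increases from $0$ to $2b/\delta>s$. We stop when $\sigma(t)=s$.

\smallskip
\noindent\textit{The Euclidean ball.} Now $G_\kappa\in\Gen$, because
$$
\Re\la G_\kappa(w),w\ra=-(1-\Re\la w,\kappa\ra)\|w-P_\kappa w\|^2.
$$
The flow of $G_{\pm\kappa}$ is $D_\kappa^t\circ E_\kappa^{\pm t}$, and the two factors commute. Suppose we alternate $G_\kappa$ and $G_{-\kappa}$ on an even number of intervals of length~$h$. Then at each time $t$ the flow is $D_\kappa^t\circ E_\kappa^\sigma$ with $0\le\sigma\le h$, and $\sigma=0$ at the end.

Write $L=MU$ with $U$ unitary and $M$ positive definite. Let $\omega_1,\dots,\omega_n$ be an orthonormal eigenbasis of $M$, with eigenvalues $m_1,\dots,m_n$. Choose $t_j\ge1$ so that $m_je^{t_j}$ does not depend on~$j$. Then
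$$
D_{\omega_n}^{t_n}\cdots D_{\omega_1}^{t_1}L=bU\qquad\text{for some }b>0.
$$
We realize the factors $D_{\omega_j}^{t_j}$ successively by the above alternation. If the intervals are short enough, then $N_t$ stays within $\eps$ of $\id$ on~$K$, and $N_t=\id$ at the end. After that we follow $G_{U\kappa}$. In time $t$ it takes $bUz$ to $bUD_\kappa^tE_\kappa^{bt}(z)$, and we stop at $t=s/b$.
\end{proof}

The next lemma is a variant of a well-known sufficient condition for membership in~$S^0$.

\begin{lemma}\label{LM_near-id}
If $\psi\in\Hol(B,\C^n)$, $\psi(0)=0$ and $\|\psi'-I\|\le1/2$ in~$B$, then $e^{-1}\psi\in\SL$.
\end{lemma}
\begin{proof}
Put $q:=\psi-\id$, $f_t:=e^t(\id+(1-t)q)$ and $G(\cdot,t):=-(f_t')^{-1}\de f_t/\de t$ for $0\le t\le1$. Then
$$
G(z,t)+z=\big(I+(1-t)q'(z)\big)^{-1}\big((1-t)q'(z)z+tq(z)\big).
$$
The norm of this vector is at most~$\|z\|$, so $G$ is a Herglotz vector field. By the definition of~$G$, the map $f_t\circ\varphi_{0,t}$ does not depend on~$t$. Hence $e\,\varphi_{0,1}=\psi$.
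\end{proof}

\begin{lemma}\label{LM_outward}
Let $f\in A^1$ be an embedding. There are $T>0$ and embeddings $h_t\in A^1$, $0<t\le T$, such that:
\begin{itemize}
\item[(i)] $f(\overline B)\subset h_t(B)\subset h_T(B)$ and $h_T^{-1}\circ h_t\in\SL$;
\item[(ii)] $h_t\to f$ and $h_t^{-1}\circ f\to\id$ in $A^1$ as $t\to0^+$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $h_t(z):=2f((1-t)z)-f((1-3t)z)$. Then $h_0=f$ and
$$
\de h_t(z)/\de t=\big[3f'((1-3t)z)-2f'((1-t)z)\big]z.
$$
As $t\to0^+$, both $h_t'(z)$ and the matrix in brackets tend to $f'(z)$ uniformly on~$\overline B$. So for $t$ in a small interval $[0,T]$, the maps $h_t$ are embeddings and the field $G(\cdot,t):=-(h_t')^{-1}\de h_t/\de t$ satisfies $\|G(z,t)+z\|\le\|z\|/2$. Thus $G$ is a Herglotz vector field, and $h_s=h_t\circ\varphi_{s,t}$ for $0\le s\le t\le T$. By~\eqref{EQ_norm}, $\|\varphi_{0,t}(z)\|\le e^{-t/2}$. This gives~(i). Moreover, $\|\varphi_{0,t}(z)-z\|\le2t$, and hence
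$$
(h_t^{-1}\circ f)'(z)=h_t'(\varphi_{0,t}(z))^{-1}f'(z)\to I
$$
uniformly in~$B$. This gives~(ii).
\end{proof}

For the necessary conditions we need to control a generator $G\in\Gen$ by the single number
$$
\tau(G):=-\Re\tr G'(0).
$$
As in~\cite{GHK}, we use Harris' inequality \cite[Theorem~1]{Harris}: a homogeneous polynomial map $P$ of degree $m\ge2$ satisfies
\begin{equation}\label{EQ_Harris}
\sup\nolimits_B\|P\|\le m^{m/(m-1)}\sup\{|\ell(P(z))|:\|z\|=1,\ \ell\in T(z)\}.
\end{equation}

\begin{lemma}\label{LM_estimates}
For every $r\in(0,1)$ there is $C_r$ such that for all $G\in\Gen$, $z\in B_r\setminus\{0\}$ and $\ell\in T(z)$, we have $\tau(G)\ge0$,
$$
\|G'(z)-G'(0)\|\le C_r\tau(G)\|z\|\quad\text{and}\quad -\Re\ell(G(z))\le C_r\tau(G)\|z\|.
$$
\end{lemma}
\begin{proof}
On linear maps consider the real seminorm
$$
\mu(A):=\sup\{|\Re\ell(Az)|:\|z\|=1,\ \ell\in T(z)\}.
$$
If $A\in\Gen$, then $e^{tA}B\subset B$ for $t\ge0$. Comparing volumes, we see that $\tau(A)\ge0$. If equality holds, then the maps $e^{tA}$ are isometries, and so $\mu(A)=0$. Conversely, if $\mu(A)=0$, then $\pm A\in\Gen$ and $\tau(A)=0$. Hence $\tau$ descends to the quotient by $\{\mu=0\}$, where it is positive on the compact image of the set $\{A\in\Gen:\mu(A)=1\}$. Therefore, $\mu(A)\le C_0\tau(A)$ for all linear $A\in\Gen$.

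Now let $G=A+\sum_{m\ge2}G_m$ be the homogeneous expansion of $G\in\Gen$. If $\|z\|=1$ and $\ell\in T(z)$, then $(|\zeta|/\zeta)\ell\in T(\zeta z)$. So the function $\zeta\mapsto-\ell(G(\zeta z))/\zeta$ has non-negative real part in~$\D$. It follows that $A\in\Gen$ and, by Carath\'eodory's inequality, that $|\ell(G_m(z))|\le2\mu(A)$. By~\eqref{EQ_Harris}, $\sup_B\|G_m\|\le4mC_0\tau(G)$. Both estimates now follow by summing the series and applying the Cauchy estimates.
\end{proof}

\section{Proof of main results}\label{S_proofs}
\subsection{Proof of Theorem~\ref{TH_param}}
Write $g_t:=\varphi_{0,t}'(0)^{-1}\varphi_{0,t}$. By Lemma~\ref{LM_Runge}, each $g_t$ is a normalized Runge map. By (R1) and the same lemma, so is any limit~\eqref{EQ_param}.

Conversely, let $f$ be a normalized Runge map. By Remark~\ref{RM_AL}, there are normalized automorphisms $u_k$ of $\C^n$ converging to $f$ in~$B$. Put $r_k:=k/(k+1)$ and $T_1:=0$. We define $G$ successively on intervals $[T_k,T_{k+1}]$.

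Suppose that $G$ is already defined on $[0,T_k]$. Consider the family
$$
f_s^k:=\begin{cases}
u_k\circ(u_k^{-1}\circ g_{T_k})^{[(1-2s)^2]},&0\le s\le1/2,\\
u_k\circ(u_k^{-1}\circ f)^{[(1-2s)^2]},&1/2\le s\le1.
\end{cases}
$$
It is a $C^1$ family of normalized Runge maps joining $g_{T_k}$ to~$f$. Apply Lemma~\ref{LM_track} to it with $r:=r_k$ and $\eps:=1/k$. Then apply Lemma~\ref{LM_key} to the resulting word, with $L:=\varphi_{0,T_k}'(0)$, $K:=g_{T_k}(B_{r_k})$ and $\eps:=1/k$. This extends $G$ to an interval $[0,T_{k+1}]$ with $T_{k+1}\ge T_k+1$. Since $\varphi_{0,T_k}=L\circ g_{T_k}$, we have $g_t=N_{t-T_k}\circ g_{T_k}$ on the new interval. Consequently,
\begin{gather}
\sup\nolimits_{B_{r_k}}\|g_{T_{k+1}}-f\|\le3/k,\label{EQ_end}\\
\min_{0\le s\le1}\ \sup\nolimits_{B_{r_k}}\|g_t-f^k_s\|\le3/k\qquad\text{for all }t\in[T_k,T_{k+1}].\label{EQ_path}
\end{gather}
In fact, both estimates hold with $2/k$ in place of~$3/k$.

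If $B=\B^n$, we use this margin before passing to the next step. On $[T_k,T_{k+1}]$ we have $G(\cdot,t)=G_{\kappa(t)}$ with $\kappa$ piecewise constant. Replace $\kappa$ by a $C^\infty$ function with values in $\de\B^n$ which equals $e_1$ near both endpoints and agrees with $\kappa$ outside a set of small measure. The fields $G_\kappa$ are bounded and Lipschitz on $\B^n$ uniformly in~$\kappa$. So by Gronwall's inequality, the change in $\varphi_{0,t}$ can be made arbitrarily small uniformly on $\B^n\times[T_k,T_{k+1}]$. The same is then true for $\varphi_{0,t}'(0)^{-1}$ and for~$g_t$, and we can keep \eqref{EQ_end} and~\eqref{EQ_path}. The next step starts from the modified map $\varphi_{0,T_{k+1}}$.

The induction gives a Herglotz vector field of the required form on $[0,+\infty)$. By~\eqref{EQ_end}, $g_{T_k}\to f$. By (R1), it follows that $u_k^{-1}\circ g_{T_k}\to\id$ and $u_k^{-1}\circ f\to\id$ in~$B$. In view of~\eqref{EQ_Schwarz}, $f_s^k\to f$ as $k\to\infty$, uniformly with respect to~$s$. Now \eqref{EQ_path} shows that $g_t\to f$ as $t\to+\infty$.\qed

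\subsection{Proof of Theorem~\ref{TH_cone}}
(a) Suppose that $f$ is an embedding and $f(\overline B)$ is polynomially convex. We first straighten $f$ by an automorphism, in the spirit of \cite[Proposition~3.6]{ABW2}. Let $(h_t)$ be given by Lemma~\ref{LM_outward}. By (R3), $h_T^{-1}$ is a uniform limit of polynomial maps on a neighbourhood of~$f(\overline B)$. Fix $t>0$ so small that, with $h:=h_t$, this neighbourhood contains $h(B)$ and
$$
\sup\nolimits_B\|(h^{-1}\circ f)'-I\|<1/2.
$$
The map $h_T^{-1}\circ h\in\SL$ is a Runge map, and it is a uniform limit of maps $P\circ h$ with $P$ polynomial. By~\eqref{EQ_Runge}, $h$ is a Runge map too.

Put $A:=h'(0)$. By Remark~\ref{RM_AL}, $h$ is a limit of maps $A\circ u$, where $u$ is the value of a word. By (R1), their inverses converge to $h^{-1}$, together with derivatives, near the compact set $f(\overline B)\subset h(B)$. Hence we can fix one such $u$ and a neighbourhood $\mathcal U$ of $f$ in $A^1$ so that for every $\tilde f\in\mathcal U$, the map $\psi:=u^{-1}\circ A^{-1}\circ\tilde f$ satisfies $\|\psi'-I\|\le1/2$ in~$B$. By Lemma~\ref{LM_near-id}, $e^{-1}\psi\in\SL$.

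Lemma~\ref{LM_key} with $L:=e^{-1}I$ gives $\phi\in\SL$ and $L'\in\GL_n(\C)$ such that $\phi(e^{-1}z)=L'u(z)$ for $z\in eB$. By Remark~\ref{RM_linear}, $cA(L')^{-1}\in\SL$ for all small $c>0$. For these $c$ and all $\tilde f\in\mathcal U$,
$$
c\tilde f=\big(cA(L')^{-1}\big)\circ\phi\circ(e^{-1}\psi)\in\SL.
$$

Conversely, let $f$ be an interior point of $\mathcal C\cap A^1$. Then there is $m>0$ such that $f+X$ is injective in $B$ for all linear $X$ with $\|X\|<m$. If $\|f(z)-f(w)\|<m\|z-w\|$ for some $z,w\in B$, then such an $X$, of rank one, can be chosen to send $z-w$ to $f(w)-f(z)$, which is impossible. So $f$ is an embedding. For small~$t$, the maps $h_t$ of Lemma~\ref{LM_outward} belong to $\mathcal C$ and hence are Runge maps. By (R2), the polynomial hull of $f(\overline B)$ lies in~$h_t(B)$. Since $h_t\to f$ uniformly, this hull equals~$f(\overline B)$.

\smallskip
(b) Necessity follows from Lemma~\ref{LM_Runge}. If $f$ is a Runge map, then $f(B_r)$ is polynomially convex by~(R2). So $z\mapsto f(rz)$ belongs to $\mathcal C$ by~(a), and these maps converge to $f$ as $r\to1$.\qed

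\subsection{Proof of Theorem~\ref{TH_distortion}}
Let $\phi=\varphi_{0,T}$ be generated by~$G$. Put $\tau(t):=\tau(G(\cdot,t))$, $w_j(t):=\varphi_{0,t}(a_j)$, $V_j(t):=\varphi_{0,t}'(a_j)v_j$, and
$$
\Delta(t):=\det(V_1(t),\dots,V_n(t)),\qquad\rho(t):=\frac{\max_j\|w_j(t)\|}{\max_j\|a_j\|}\in(0,1].
$$
We have $\|w_j\|\le\min\{r,\rho\}$ and, by the Cauchy estimates, $\|V_j\|\le1/(1-r)$. By Lemma~\ref{LM_estimates},
$$
\dot V_j=G'(w_j,t)V_j=G'(0,t)V_j+O(\tau\rho),
$$
and therefore $\dot\Delta=\tr G'(0,t)\,\Delta+O(\tau\rho)$. We also use \eqref{EQ_norm} and the second estimate of Lemma~\ref{LM_estimates}. Altogether, there is $M\ge1$, depending only on $r$ and on the norm, such that $|\Delta(0)|\le M$ and for a.e.~$t$,
$$
\frac{d|\Delta|}{dt}\le\tau\,(M\rho-|\Delta|),\qquad\frac{d\rho}{dt}\ge-M\tau\rho.
$$
Put $\gamma:=1/(2M)$ and $y:=|\Delta|-2M\rho^\gamma$. Since $\rho\le\rho^\gamma$,
$$
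\dot y\le\tau\,(M\rho-|\Delta|+M\rho^\gamma)\le-\tau y.
$$
As $y(0)\le0$, we get $y(T)\le0$. This is \eqref{EQ_distortion} with $C:=2M$.\qed

\subsection{Proof of Corollary~\ref{CR_aut}}
Choose distinct $\zeta_1=0,\zeta_2,\dots,\zeta_n\in\C$ such that $a_j:=\zeta_je_1\in B$. Put $p(\zeta):=\prod_j(\zeta-\zeta_j)$ and
$$
H_\eps(\zeta):=p(\zeta)\,(1,\zeta,\dots,\zeta^{n-1})+\eps\zeta e_3,\qquad\Phi(z):=H_0(z_1).
$$
We claim that $\Phi$ is a uniform limit on $R\overline B$ of automorphisms $g_k$ of $\C^n$ fixing the origin.

Let $\eps\neq0$, and denote by $x_1,x_2,x_3$ the first three components of $H_\eps(\zeta)$. Then $\zeta=x_2/x_1$ where $x_1\neq0$, and $\zeta=x_3/(x_2+\eps)$ where $x_2\ne-\eps$. These two cases cover~$\C$, so the polynomial map $H_\eps$ is a proper embedding. By Cartan's theorems, $H_\eps(\C)$ is the common zero set of a family of entire functions, and $H_\eps^{-1}$ extends to an entire function. Hence $H_\eps(E)$ is polynomially convex for every closed disk~$E$. We take $E$ to contain the projection of $2R\overline B$ to the first axis.

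The components of $H_\eps'$ have no common zero, and $\C[\zeta]$ is a principal ideal domain. So there is a polynomial $n\times(n-1)$ matrix $N$ with $\det(H_\eps',N)\equiv1$. The map $\Theta(\zeta,w):=H_\eps(\zeta)+N(\zeta)w$ is then biholomorphic on a neighbourhood of $E\times\{0\}$. By (R3), its inverse is a uniform limit of polynomial maps near~$H_\eps(E)$. Therefore, for small $\eta>0$, the map $z\mapsto\Theta(z_1,\eta z_2,\dots,\eta z_n)$ is a Runge map of the ball~$2RB$. By Remark~\ref{RM_AL}, applied to this ball, it is a limit of automorphisms fixing the origin. Letting $\eta\to0$ and then $\eps\to0$ proves the claim.

Fix $c>0$ with $c\,\Phi(R\overline B)\subset R^{-1}B$. We have $\Phi(a_j)=0$ for all~$j$, whereas the vectors $\Phi'(a_j)e_1=p'(\zeta_j)(1,\zeta_j,\dots,\zeta_j^{n-1})$ are linearly independent. So for large~$k$, the automorphism $g:=cg_k$ maps $R\overline B$ into $R^{-1}B$ and violates~\eqref{EQ_distortion} with $v_j:=e_1/\|e_1\|$. It remains to note that \eqref{EQ_distortion} holds on the closure of~$\SL$.\qed

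\subsection{Proof of Theorem~\ref{TH_cubic}}
For a holomorphic map $H(\zeta)=\sum_{m\ge1}H_m\zeta^m$ of $\D$ into $\C^2$ put
$$
\Lambda(H):=\Re\big(a\la H_1,e_1\ra+b\la H_3,e_2\ra\big),
$$
and let $F(\zeta):=(a\zeta,b\zeta^3)$. If $H(\D)\subset\B^2$, then $\sum\|H_m\|^2\le1$, and hence
\begin{equation}\label{EQ_close}
\sum\nolimits_m\|H_m-F_m\|^2\le2\big(1-\Lambda(H)\big).
\end{equation}

\smallskip
\noindent\textbf{Claim:} \textit{there is $\delta\in(0,1-a)$ such that $\Lambda(G\circ H)\le0$ whenever $G\in\Gen$, $G'(0)$ is Hermitian, $H(\D)\subset\B^2$ and $\Lambda(H)\ge1-\delta$.}
\smallskip

Let $-\alpha,-\beta$ be the diagonal entries of the negative semidefinite matrix~$G'(0)$, so that $\tau:=\tau(G)=\alpha+\beta$. Let $\nu$ be the real part of the coefficient of $z_1^3$ in the second component of~$G$. Following the shearing argument of~\cite{Bracci}, we average the inequality $\Re\la G(z),z\ra\le0$ over the curve $z=x(e^{i\theta},e^{3i\theta})$, where $0<x<1/\sqrt2$. This gives $\nu x^4\le\tau x^2$, and so $\nu\le2\tau$. Consequently,
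$$
\Lambda(G\circ F)=-\alpha a^2-\beta b^2+\nu a^3b\le-\tau a^2(1-2ab)=-\tau a^2(b-a)^2.
$$
The quantity $\Lambda(G\circ H)$ is the real part of a polynomial in $H_1,H_2,H_3$ which depends linearly on the Taylor coefficients of $G$ of order at most three. These coefficients are $O(\tau)$, by Lemma~\ref{LM_estimates} and because $\|G'(0)\|\le\tau$. By~\eqref{EQ_close}, there is an absolute constant $C$ with
$$
\Lambda(G\circ H)\le\tau\big(C\sqrt\delta-a^2(b-a)^2\big).
$$
The Claim follows.

\smallskip
Now let $G$ be a Herglotz vector field. Put $H^t(\zeta):=\varphi_{0,t}(\zeta,0)$ and
$$
J(t):=\max\{\Lambda(UH^t):U\text{ unitary}\}.
$$
The Taylor coefficients of $H^t$ are locally absolutely continuous in~$t$, and hence so is~$J$. Moreover, $J(0)=a<1-\delta$.

Let $U$ be a maximizer at time $t$, and put $H:=UH^t$. The function $s\mapsto J(s)-\Lambda(UH^s)$ has a minimum at $s=t$. So for a.e.~$t$,
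$$
J'(t)=\Lambda(\widetilde G\circ H),\qquad\text{where }\ \widetilde G(z):=UG(U^{-1}z,t),\quad\widetilde G\in\Gen.
$$
By the maximality of~$U$, we have $\Lambda(SH)=0$ for every skew-Hermitian matrix~$S$. Thus we may subtract from $\widetilde G$ the skew-Hermitian part of its linear term without changing $\Lambda(\widetilde G\circ H)$, and the new field still belongs to~$\Gen$. By the Claim, $J'\le0$ a.e. on the set where $J>1-\delta$. Hence $J(t)\le1-\delta$ for all~$t$. Taking diagonal $U$ in the definition of $J$ gives the inequality of the theorem.

Finally, the map $(1-\eps)(az_1,bz_1^3+\eps z_2)$ has norm at most $(1-\eps)(1+\eps)<1$ on $\overline{\B^2}$, and for this map the left-hand side of the inequality equals $1-\eps>1-\delta$.\qed

\end{document}
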